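\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\gen}{\langle}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\title[Random numerical semigroups: a short proof]{Invariants of Erd\H{o}s--R\'enyi random numerical semigroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Select each positive integer independently with probability $p$, and consider the semigroup generated by the selected integers. Kravitz, Morales, and Schildkraut proved that, as $p\to0$, its Frobenius number and genus have order $p^{-1}(\log p^{-1})^2$ and its embedding dimension has order $(\log p^{-1})^2$, both with high probability and in expectation. We give a short, self-contained proof. The lower bounds all come from the expectation of one random product, and the upper bounds all come from one union bound.
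\end{abstract}

\maketitle

\section{Introduction}

For $\cA\subseteq\ZZ_{>0}$, let $\gen{\cA}$ be the set of finite sums of elements of $\cA$, where repeated summands and the empty sum are allowed. A set $\cS=\gen{\cA}$ that omits only finitely many positive integers is a \emph{numerical semigroup}, and the omitted positive integers are its \emph{gaps}. We study three invariants of $\cS$:
\begin{itemize}
\item the \emph{Frobenius number} $F(\cS)$ is the largest gap, or $-1$ if there are no gaps;
\item the \emph{genus} $g(\cS)$ is the number of gaps;
\item the \emph{embedding dimension} $e(\cS)$ is the least size of a set generating $\cS$.
\end{itemize}

In the \emph{Erd\H{o}s--R\'enyi model}, the events $\{n\in\cA\}$ for $n\geq1$ are independent, each with probability $p$. Almost surely $\gcd(\cA)=1$, so $\gen{\cA}$ is a numerical semigroup. The model originates with De Loera, O'Neill, and Wilburne~\cite{DLOW}, whose upper and lower bounds for the three expectations differ by a factor of order $p^{-1}$. Bogart and Morales~\cite{BM} reduced this factor to $(\log p^{-1})^3$, and Kravitz, Morales, and Schildkraut then found the correct orders of magnitude.

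\begin{theorem}[{\cite[Theorem 1.1]{KMS}}]\label{thm:main}
Let $\cA$ contain each positive integer independently with probability $p$, and put $\cS:=\gen{\cA}$. As $p\to0$, the estimates
\[
g(\cS),\ F(\cS)\asymp p^{-1}(\log p^{-1})^2
\qquad\text{and}\qquad
e(\cS)\asymp(\log p^{-1})^2
\]
hold with high probability, and the expectations satisfy
\[
\EE g(\cS),\ \EE F(\cS)\asymp p^{-1}(\log p^{-1})^2
\qquad\text{and}\qquad
\EE e(\cS)\asymp(\log p^{-1})^2.
\]
\end{theorem}

The lower bounds in~\cite{KMS} are proved by splitting $\cA$ into three ranges and applying Chernoff's bound and the Hardy--Ramanujan formula; a further sumset count handles $e(\cS)$. The upper bounds are proved modulo $\min\cA$. They combine a second moment computation in a cyclic group with a resampling procedure, and a separate tail estimate handles the expectations. Bitonti and Kravitz~\cite{BK} later reproved the high-probability bounds on $g(\cS)$ and $F(\cS)$ as part of a theorem in $\ZZ_{\geq0}^d$. Their argument also relies on partition asymptotics and on the second moment lemma of~\cite{KMS}.

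Our proof needs none of these tools. It consists of two inequalities, valid for all $0<p<1$, $N\geq1$, and $n\geq3$:
\[
\EE\abs{\cS\cap[N]}\leq\sqrt N\exp\bigl(2\sqrt{pN}\bigr)
\qquad\text{and}\qquad
\PP[n\notin\cS]\leq n^4\exp\left(-\frac{pn}{12\log n}\right).
\]
Section~\ref{sec:lower} proves the first and deduces the lower bounds. Section~\ref{sec:upper} proves the second and deduces the upper bounds. Each of these sections begins by crediting the ideas it borrows, and Section~\ref{sec:questions} records two questions. We have chosen numerical constants for convenience; a smaller implied constant in the upper bound on $F(\cS)$ is mentioned in~\cite{KMS}.

\subsection{Notation and preliminaries}
From now on $\cA$ and $\cS$ are as in Theorem~\ref{thm:main}. Logarithms are natural, $L:=\log p^{-1}$, and $[N]:=\{1,\ldots,N\}$, with $[0]:=\emptyset$. Asymptotic statements refer to the limit $p\to0$. In particular, \emph{with high probability} means with probability $1-o(1)$, and $x\asymp y$ means that $x/y$ lies between two positive absolute constants.

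Call a positive integer $n$ \emph{new} if $n\notin\gen{\cA\cap[n-1]}$. The gaps of $\cS$ are exactly the new integers outside $\cA$. The new integers inside $\cA$ generate $\cS$, by induction. None of them is a sum of two nonzero elements of $\cS$, so they belong to every generating set. Hence $e(\cS)$ is the number of new elements of $\cA$. As in~\cite[Section 5]{DLOW}, we use the observation that
\begin{equation}\label{eq:indep}
\text{the events $\{n\text{ is new}\}$ and $\{n\in\cA\}$ are independent.}
\end{equation}
Also, $\abs{\cA\cap[N]}$ has mean $pN$ and variance at most $pN$. By Chebyshev's inequality,
\begin{equation}\label{eq:count}
\text{if $pN\to\infty$, then $pN/2\leq\abs{\cA\cap[N]}\leq2pN$ with high probability.}
\end{equation}

\section{Lower bounds}\label{sec:lower}

Following~\cite{KMS}, we show that $\cS\cap[N]$ is small because there are few partitions of size at most $N$ with parts in $\cA$. We bound their number in the standard way, by evaluating a generating function (Rankin's trick). The mean of this generating function is inflated by rare outcomes in which $\cA$ has very small elements. Taking a square root before averaging removes this effect, so small elements need no separate treatment.

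\subsection{A generating function bound}

\begin{proposition}\label{prop:sparse}
For every $0<p<1$ and every integer $N\geq1$,
\[
\EE\abs{\cS\cap[N]}\leq\sqrt N\exp\bigl(2\sqrt{pN}\bigr).
\]
\end{proposition}

\begin{proof}
Let $t>0$, and put
\[
Z:=\prod_{a\in\cA\cap[N]}\frac1{1-e^{-ta}}=\prod_{a\in\cA\cap[N]}\bigl(1+e^{-ta}+e^{-2ta}+\cdots\bigr).
\]
When the product is multiplied out, each $s\in\cS\cap[N]$ contributes at least one term $e^{-ts}\geq e^{-tN}$. Therefore
\begin{equation}\label{eq:rankin}
\abs{\cS\cap[N]}\leq\min\{N,\ e^{tN}Z\}\leq\sqrt N\,e^{tN/2}\sqrt Z.
\end{equation}
The function $f(x):=(1-e^{-x})^{-1/2}-1$ is positive and decreasing on $(0,\infty)$, and the substitution $u=(1-e^{-x})^{1/2}$ gives
\[
\int_0^\infty f(x)\,dx=\int_0^1\frac{2\,du}{1+u}\leq2.
\]
Hence $\sum_{n\geq1}f(tn)\leq2/t$. By independence,
\[
\EE\sqrt Z=\prod_{n=1}^N\bigl(1+pf(tn)\bigr)\leq\exp\Bigl(p\sum_{n=1}^Nf(tn)\Bigr)\leq e^{2p/t}.
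\]
Now take expectations in~\eqref{eq:rankin} and choose $t:=2\sqrt{p/N}$.
\end{proof}

\subsection{Many gaps and many generators}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Take $N:=\lfloor L^2/(25p)\rfloor$. Proposition~\ref{prop:sparse} gives
\[
\EE\abs{\cS\cap[N]}\leq Lp^{-1/2}\cdot p^{-2/5}=o(p^{-1}).
\]
By Markov's inequality, with high probability at least half of the integers in $[N]$ are gaps, and then $F(\cS)\geq g(\cS)\geq N/2$.

A positive integer that is not new lies in $\cS$. So, by~\eqref{eq:indep}, the expected number of elements of $\cA\cap[N]$ that are not new is
\[
p\sum_{n=1}^N\PP[n\text{ is not new}]\leq p\,\EE\abs{\cS\cap[N]}=o(1).
\]
Thus with high probability every element of $\cA\cap[N]$ is new. Together with~\eqref{eq:count}, this shows that $e(\cS)\geq\abs{\cA\cap[N]}\geq pN/2$ with high probability. The three invariants are always at least $-1$, so the lower bounds on their expectations follow.
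\end{proof}

\section{Upper bounds}\label{sec:upper}

Suppose that $n$ is a gap. Among the small elements of $\cA$, we choose a set $T$ that is maximal subject to having exponentially many subset sums. Such a set has only $O(\log n)$ elements, yet it excludes many integers from $\cA$, in two ways. Say that $T$ has $b$ subset sums. Maximality excludes all but at most $b$ of the small integers outside $T$. The gap $n$ excludes $b$ larger integers, namely $n-s$ for each subset sum $s$. When we add the two counts, $b$ cancels, so we never need to know how large it is. A union bound over $T$ then completes the argument.

Encoding a set by a small subset that forces many exclusions is the fingerprint idea of Kleitman and Winston~\cite{KW}. The integers $n-s$ are used by Bitonti and Kravitz~\cite[Section 3]{BK}, who first produce many subset sums by working in a finite group. The pairing of $s$ with $n-s$ also underlies an exact formula in~\cite[Sections 4 and 5]{DLOW}, which expresses the probability that $n$ is new as a weighted sum over generating sets.

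\subsection{Expanding sets}
For a finite set $T\subseteq\ZZ_{>0}$, let $\Sigma(T)$ be the set of sums of subsets of $T$. Call $T$ \emph{expanding} if
\[
\abs{\Sigma(T)}\geq(3/2)^{\abs T}.
\]
The empty set is expanding, since $\Sigma(\emptyset)=\{0\}$. The next lemma is a well-known double count. See Conlon, Fox, and Pham~\cite[Lemma 2.40]{CFP}, who trace estimates of this kind to Erd\H{o}s and Heilbronn and to Olson.

\begin{lemma}\label{lem:extend}
If $T$ is expanding, then $T\cup\{a\}$ is expanding for all but at most $\abs{\Sigma(T)}$ positive integers $a\notin T$.
\end{lemma}

\begin{proof}
Write $B:=\Sigma(T)$, so that $\Sigma(T\cup\{a\})=B\cup(B+a)$. If $T\cup\{a\}$ is not expanding, then this union has fewer than $\frac32\abs B$ elements, and so $\abs{B\cap(B+a)}>\abs B/2$. In other words, more than $\abs B/2$ pairs $s>s'$ in $B$ have $s-s'=a$. There are fewer than $\abs B^2/2$ pairs $s>s'$ in $B$ altogether, so at most $\abs B$ integers $a$ have this property.
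\end{proof}

\subsection{The probability of a gap}

\begin{proposition}\label{prop:gap}
For every $0<p<1$ and every integer $n\geq3$,
\[
\PP[n\notin\cS]\leq n^4\exp\left(-\frac{pn}{12\log n}\right).
\]
\end{proposition}

\begin{proof}
Put $M:=\lfloor n/(6\log n)\rfloor$, and let $T\subseteq[M]$ be expanding. Since $(3/2)^{\abs T}\leq\abs{\Sigma(T)}\leq M^2+1\leq n^2$ and $\log(3/2)>2/5$, we have
\begin{equation}\label{eq:small}
\abs T\leq5\log n.
\end{equation}
Define
\[
U(T):=\{a\in[M]\setminus T: T\cup\{a\}\text{ is expanding}\}
\qquad\text{and}\qquad
V(T):=\{n-s:s\in\Sigma(T)\}.
\]
By~\eqref{eq:small}, each element of $V(T)$ is at least $n-5M\log n\geq n/6>M$. Hence $T$, $U(T)$, and $V(T)$ are pairwise disjoint sets of positive integers, and Lemma~\ref{lem:extend} gives
\begin{equation}\label{eq:cancel}
\abs{U(T)\cup V(T)}\geq\bigl(M-\abs T-\abs{\Sigma(T)}\bigr)+\abs{\Sigma(T)}=M-\abs T.
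\end{equation}

Suppose now that $n\notin\cS$, and choose an inclusion-maximal expanding subset $T$ of $\cA\cap[M]$. By maximality, $\cA$ is disjoint from $U(T)$. It is also disjoint from $V(T)$, because $n-s\in\cA$ with $s\in\Sigma(T)\subseteq\cS$ would give $n\in\cS$. So whenever $n$ is a gap, some expanding $T\subseteq[M]$ satisfies
\[
T\subseteq\cA\qquad\text{and}\qquad\cA\cap\bigl(U(T)\cup V(T)\bigr)=\emptyset.
\]
For each fixed $T$, this event has probability at most $p^{\abs T}(1-p)^{M-\abs T}$, by~\eqref{eq:cancel}. A union bound and~\eqref{eq:small} give
\begin{align*}
\PP[n\notin\cS]
&\leq\sum_{\substack{T\subseteq[M]\\ \abs T\leq5\log n}}p^{\abs T}(1-p)^{M-\abs T}\\
&\leq2^{5\log n}\sum_{T\subseteq[M]}(p/2)^{\abs T}(1-p)^{M-\abs T}
=n^{5\log2}(1-p/2)^M.
\end{align*}
This implies the proposition, since $5\log2<7/2$ and
\[
(1-p/2)^M\leq e^{-pM/2}\leq\exp\left(\frac12-\frac{pn}{12\log n}\right)\leq n^{1/2}\exp\left(-\frac{pn}{12\log n}\right).\qedhere
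\]
\end{proof}

\subsection{Summing over large integers}
The bound in Proposition~\ref{prop:gap} decays quickly enough in $n$ to give the high-probability and expectation statements together.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Take $N:=\lceil100L^2/p\rceil$. We have $\log N=(1+o(1))L$, and $x/(\log x)^2$ is increasing for $x\geq e^2$. Hence, once $p$ is small, every $n>N$ satisfies $pn\geq84(\log n)^2$. For these $n$, Proposition~\ref{prop:gap} and~\eqref{eq:indep} give
\[
(1-p)\,\PP[n\text{ is new}]=\PP[n\notin\cS]\leq n^4\cdot n^{-7}=n^{-3}.
\]
Let $W$ be the sum of all new integers greater than $N$. Then
\[
\EE W\leq\frac1{1-p}\sum_{n>N}n^{-2}=o(1),
\]
and in particular $W=0$ with high probability. Every gap is new, and $e(\cS)$ counts the new elements of $\cA$, so
\[
g(\cS),\ F(\cS)\leq N+W\qquad\text{and}\qquad e(\cS)\leq\abs{\cA\cap[N]}+W.
\]
Together with~\eqref{eq:count}, this shows that $g(\cS),F(\cS)\leq N$ and $e(\cS)\leq2pN$ with high probability. Taking expectations instead gives $\EE g(\cS),\EE F(\cS)\leq N+o(1)$ and $\EE e(\cS)\leq pN+o(1)$.
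\end{proof}

\section{Further questions}\label{sec:questions}

The proof suggests two problems.
\begin{enumerate}
\item Does $pF(\cS)/L^2$ converge in probability to a constant? This is a form of the concentration question raised in~\cite{KMS}. Our upper bound uses only sums of distinct elements of $\cA$, and we expect that a sharp result would have to use repeated summands.
\item Can the same two arguments shorten the proof of the theorem of Bitonti and Kravitz~\cite{BK} on the shape of the gap set in $\ZZ_{\geq0}^d$?
\end{enumerate}

\end{document}
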